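\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Safety}[2]{\mathtt{Safety}(\mathrm{#1},\mathrm{#2})}
\newcommand{\eom}{\mathord{\dashv}}
\newcommand{\lead}[1]{\par\smallskip\noindent{\it #1}\ }

\title{A Short Proof of PSPACE-Completeness for\\
Parameterized Shared-Memory Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Esparza, Ganty, and Majumdar:
safety verification is PSPACE-complete for networks in which a pushdown
leader and any number of identical pushdown contributors share a
read/write register.

Earlier proofs of the upper bound replace the leader by a bounded-index
cover or a downward closure, and then show that the replacement is
harmless. We leave the leader unchanged. The contributors can be
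monitored by an automaton that, apart from the register, changes state
only exponentially often, and halving the number of these changes gives a
polynomial-space algorithm. The lower bound, for deterministic machines,
is a direct reduction without acknowledgments. The same approach recovers
the known coNP bounds.
\end{abstract}

\section{Introduction}

We revisit safety verification for \emph{non-atomic networks}, a model
introduced by Hague~\cite{Hague}. One \emph{leader} runs together with an
unknown number of copies of a \emph{contributor}. Their only means of
communication is a register with finitely many values, which a process
can read or write but cannot lock. The question is whether, for some
number of copies, a contributor can write an error value.

Esparza, Ganty, and Majumdar~\cite{EGM} proved that the problem is
PSPACE-complete for pushdown machines, and that it is already hard for
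deterministic ones. We prove both statements from textbook facts.

The upper bound has three steps. First, the network is unsafe exactly when
some legal sequence of register operations follows the leader, ends with
the error, and contains before each contributor write a scattered subword
that takes a contributor to that write (Lemma~\ref{lem:just}). Second, one
subword per register value suffices, and it can be chosen to have a shallow
derivation tree. An automaton with states of polynomial size can therefore
find all these subwords while advancing at most exponentially often
(Lemma~\ref{lem:monitor}). Third, we guess a derivation tree for the
leader and explore first the subtree in which the automaton advances less.
A subtree in which it does not advance at all need not be explored,
because its existence can be tested in polynomial time. Only polynomially
many subtrees are then pending at any moment (Lemma~\ref{lem:halving}).

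For the lower bound, the leader writes one word and a contributor reads a
subword of it. If the two words are forced to have the same length, they
are equal, and so the network intersects two context-free languages.

\lead{Related Works.}
The upper bound of~\cite{EGM} extends the model with first writes and
useless writes, proves a simulation lemma and monotonicity lemmas for both
kinds of process, and covers the language of the leader by a bounded-index
language, using a quantitative form of Parikh's theorem. The simplest
alternative known to us is due to La Torre, Muscholl, and
Walukiewicz~\cite{LMW}; see also~\cite{FMW}. It introduces an auxiliary
semantics with \emph{capacities}, characterizes reachability by
\emph{supported} traces, and shows that the leader may be replaced by its
downward closure. To reach PSPACE one also needs an automaton for this
closure that can be run in polynomial space, such as the one
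in~\cite{MTZ}. Muscholl, Seidl, and Walukiewicz~\cite{MSW} prove
decidability without downward closures, but their PSPACE bound is a
reduction to~\cite{EGM}. Our proof needs no auxiliary semantics, no
approximation of the leader, and no monotonicity lemma for it. What makes
this possible is that we measure a derivation of the leader by the
progress of the contributors.

Several ingredients are borrowed. Lemma~\ref{lem:just} condenses the
copycat argument of~\cite{Hague,EGM}, and its condition is close to the
supported traces of~\cite{LMW} and the valid witnesses of~\cite{CMS}. The
pruning of the contributors' derivation trees, and their simulation with a
short stack, come from~\cite{EGM}. Saving space by treating subtrees in a
good order, or by halving, is classical~\cite{Ershov,LSH}, and the
emptiness test for bounded-index languages in~\cite{EGM} has the same
shape as our procedure. The lower bound uses Hartmanis's encoding of
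computations by two context-free languages~\cite{Hartmanis} and the stack
counter of~\cite{EGM}, where counting also serves to detect lost messages.
It dispenses with the two-way protocol of that paper. Both bounds are
relatives of a result of Nederhof and Satta~\cite{NS}, which we do not
invoke: intersection non-emptiness for two context-free grammars is
PSPACE-complete if one of them is non-recursive, and remains so if both
are non-recursive and deterministic.

\section{Formal Model: Networks as Sets of Words}

We use the model of~\cite{EGM}, described directly by its traces.

\lead{Preliminaries.}
A \emph{subword} of a word is obtained by deleting any number of letters.
A \emph{grammar} is a context-free grammar whose productions have the
forms $X\to YZ$, $X\to a$, and $X\to\varepsilon$, where $a$ is a letter.
We use three standard facts~\cite{HMU,Savitch}.
\begin{enumerate}
\item[(F1)] A pushdown automaton can be converted into an equivalent
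grammar in polynomial time.
\item[(F2)] Whether a given grammar generates some word accepted by a given
nondeterministic finite automaton is decidable in polynomial time.
\item[(F3)] $\mathrm{NPSPACE}=\mathrm{PSPACE}$, and this class is closed
under complement.
\end{enumerate}

\lead{Networks.}
Let $\G$ be a finite set of \emph{values} containing the error value
$\#$. The actions of the leader are
$\Sigma_d=\{r_d(g),w_d(g)\mid g\in\G\}$, and those of the contributors are
$\Sigma_c=\{r_c(g),w_c(g)\mid g\in\G\}$; here $r$ stands for reading and
$w$ for writing. A word over $\Sigma=\Sigma_d\cup\Sigma_c$ is \emph{legal}
if every read is preceded by some write, and the latest such write has the
same value as the read.

A \emph{network} is given by non-empty prefix-closed languages
$L_D\subseteq\Sigma_d^*$ and $L_C\subseteq\Sigma_c^*$. Its \emph{traces}
are the legal interleavings of one word of $L_D$ with any finite number of
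words of $L_C$, repetitions allowed. The network is \emph{unsafe} if some
trace ends with $w_c(\#)$, and \emph{safe} otherwise.

\lead{Machines and the safety problem.}
A \emph{pushdown machine} (PDM) has an initial state, an initial stack
symbol, and finitely many rules $(q,\gamma,a,q',y)$. In state $q$ with
$\gamma$ on top of the stack, such a rule performs $a$, which is a letter
or $\varepsilon$, enters $q'$, and replaces $\gamma$ by the word $y$. A
\emph{finite-state machine} (FSM) has no stack. The language of a machine
consists of the labels of all its finite computations from the initial
configuration.

The problem $\Safety{D}{C}$ asks, given a machine of class $\mathrm{D}$
for $L_D$ and a machine of class $\mathrm{C}$ for $L_C$, whether the
network is safe. We assume that every value other than $\#$ occurs in one
of the machines.

\section{Justification and Halving}

This section contains two independent lemmas. The Justification Lemma
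removes the number of contributors from the problem. The Halving Lemma
bounds the memory needed to match a grammar against an automaton.

\subsection{Justification}

For $g\in\G$, let $K_g=\{v\mid v\,w_c(g)\in L_C\}$. These are the words
after which a contributor can write $g$.

\begin{definition}
A word $\sigma\in\Sigma^*$ is \emph{justified} if
\begin{enumerate}
\item[\upshape(J1)] $\sigma$ is legal;
\item[\upshape(J2)] the projection of $\sigma$ onto $\Sigma_d$ belongs to
$L_D$; and
\item[\upshape(J3)] whenever $\sigma'\,w_c(g)$ is a prefix of $\sigma$,
some subword of $\sigma'$ belongs to $K_g$.
\end{enumerate}
\end{definition}

Prefixes of justified words are justified. The subwords in (J3) may
overlap, so it suffices to check (J3) at the first occurrence of each
$w_c(g)$.

\begin{example}
Let $L_D$ and $L_C$ consist of the prefixes of
$w_d(1)\,r_d(2)\,w_d(3)\,r_d(2)$ and of $r_c(1)\,w_c(2)$. The word
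$w_d(1)\,r_c(1)\,w_c(2)\,r_d(2)\,w_d(3)\,w_c(2)\,r_d(2)$ is justified. It
is not a trace, since two writes of $2$ require two reads of $1$, but
doubling the letter $r_c(1)$ turns it into one.
\end{example}

\begin{lemma}[Justification Lemma]\label{lem:just}
A network is unsafe if and only if some justified word ends with
$w_c(\#)$.
\end{lemma}
\begin{proof}
($\Rightarrow$): Every trace is justified. For (J3), take the earlier
actions of the contributor that performs the write.

($\Leftarrow$): Let $a_1\cdots a_m$ be justified, with $a_m=w_c(\#)$. For
each position $p$ carrying a contributor write, (J3) gives a set $I_p$ of
positions, with maximum $p$, that spells a word of $L_C$. Create one
contributor for each such $p$, and go through $i=1,\dots,m$. If
$a_i\in\Sigma_d$, the leader performs $a_i$. Otherwise all contributors
$p$ with $i\in I_p$ perform $a_i$, one after the other.

Every process executes a word of its language. The resulting word is
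$a_1\cdots a_m$ with each contributor read replaced by zero or more copies
and, because $p\in I_p$, each contributor write replaced by one or more
copies. So it is legal and ends with $w_c(\#)$.
\qed
\end{proof}

\subsection{Halving}

Fix a grammar $G$ and a finite automaton without
$\varepsilon$-transitions in which some transitions are \emph{marked}. The
\emph{cost} of a path is the number of times it takes a marked transition.
A \emph{claim} is a triple $(s,X,t)$, where $s,t$ are states and $X$ is a
variable. A \emph{witness} for the claim is a path from $s$ to $t$ whose
label is derivable from $X$.

We work on a list of claims. A step picks any claim $(s,X,t)$ on the list
and does one of the following:
\begin{enumerate}
\item[(a)] deletes it, provided that it has a witness of cost $0$;
\item[(b)] deletes it, provided that there are a production $X\to a$ and a
transition $s\xrightarrow{a}t$;
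\item[(c)] replaces it by $(s,Y,u)$ and $(u,Z,t)$, for some production
$X\to YZ$ and some state $u$.
\end{enumerate}
A claim can be \emph{cleared with $k$ places} if the list containing just
this claim can be emptied without ever holding more than $k$ claims.

\begin{lemma}[Halving Lemma]\label{lem:halving}
A claim that can be cleared has a witness. For every $j\geq0$, a claim
with a witness of cost less than $2^j$ can be cleared with $j+1$ places.
\end{lemma}
\begin{proof}
Claims deleted by (a) or (b) have witnesses, and witnesses for the two
claims created by (c) concatenate to a witness for the claim they replace.
This proves the first statement.

We prove the second, for all $j$ at once, by induction on the size of a
derivation tree for the label of the witness. If the cost is $0$, use (a).
Otherwise $j\geq1$ and the label is non-empty. If the production at the
root is $X\to a$, use (b). If it is $X\to YZ$, cut the witness between the
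yields of the two subtrees and use (c). One of the two pieces has cost
less than $2^{j-1}$. Clear its claim first, with $j$ places, while the
other claim occupies one further place. Then clear the other claim with
$j+1$ places.
\qed
\end{proof}

\section{Complexity of safety verification for pushdown networks}

\lead{Determinism.}
A machine is \emph{deterministic} if any two distinct moves available in
the same configuration are reads of different values. We write dPDM and
dFSM for the deterministic classes. The classification of~\cite{EGM} is
the following.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\Safety{dPDM}{dPDM}$, $\Safety{PDM}{PDM}$ & PSPACE-complete\\
\hline
$\Safety{dFSM}{dFSM}$, $\Safety{PDM}{FSM}$, & coNP-complete\\
$\Safety{FSM}{PDM}$ & \\
\hline
\end{tabular}
\end{center}
The first row is the main theorem, and follows from
Theorems~\ref{thm:hard} and~\ref{thm:easy}. The second row and the bounded
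safety problem are treated in the appendix, on which nothing in this
section depends.

\subsection{The lower bound}

An \emph{acceptor} over an alphabet $\Delta$ is a deterministic pushdown
automaton with an end marker $\eom\notin\Delta$. Precisely, it is a PDM
over $\Delta\cup\{\eom\}$ that never empties its stack, that halts after
performing $\eom$, and in which distinct moves from the same configuration
carry distinct labels, neither of them $\varepsilon$. It \emph{accepts}
$u\in\Delta^*$ if $u\eom$ is in its language.

\begin{lemma}[Intersection Lemma]\label{lem:inter}
Let $A_1,A_2$ be acceptors such that all words accepted by either of them
have one common length. In polynomial time one can build two deterministic
PDMs whose network is unsafe if and only if $A_1$ and $A_2$ accept a
common word.
\end{lemma}
\begin{proof}
The values are $\#$ and, for each $a\in\Delta\cup\{\eom\}$, the letter $a$
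and a copy $\hat a$.
\begin{itemize}
\item The leader runs $A_1$, performing $r_d(\hat a)\,w_d(a)$ in place of
each letter $a$.
\item The contributor starts with a \emph{preamble} that writes all the
values $\hat a$ in a fixed order. It then runs $A_2$, performing
$r_c(a)\,w_c(\hat a)$ in place of each letter $a$. After doing so for
$\eom$, it writes $\#$.
\end{itemize}
Both machines are deterministic.

Suppose that both acceptors accept $u$. Let one contributor, the checker,
finish its preamble. Then do the following for each letter $a$ of $u\eom$.
A fresh contributor runs its preamble up to $w_c(\hat a)$ and never moves
again, the leader performs $r_d(\hat a)\,w_d(a)$, and the checker performs
$r_c(a)\,w_c(\hat a)$. At the end the checker writes $\#$.

Conversely, a contributor that writes $\#$ has read the letters of a word
$v\eom$ such that $A_2$ accepts $v$. Only the leader writes these letters.
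The contributor overwrites the register after each read, so each of its
reads sees a later write than the previous one. Hence $v\eom$ is a subword
of the sequence of values written by the leader. That sequence is in the
language of $A_1$ and contains $\eom$, so it is $u\eom$ for some $u$
accepted by $A_1$. Since $|u|=|v|$, we get $u=v$.
\qed
\end{proof}

\begin{theorem}\label{thm:hard}
$\Safety{dPDM}{dPDM}$ is $\mathrm{PSPACE}$-hard.
\end{theorem}
\begin{proof}
Fix a deterministic one-tape Turing machine that decides a PSPACE-complete
language in polynomial space. We may assume that it erases its tape and
returns its head before halting, and that halting configurations are their
own successors. Given an input, write configurations in the usual way as
words of polynomial length $m$ over a fixed alphabet $\Delta$, with the
state attached to the scanned cell. The successor function extends to a
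map $F\colon\Delta^m\to\Delta^m$ such that letter $i$ of $F(c)$ is
computed by a fixed rule from letters $i-1,i,i+1$ of $c$, where these
exist. Let $c_{\rm in}$ and $c_{\rm acc}$ be the initial and the accepting
configuration, and let $T=2^t$ with $t=m\lceil\log_2|\Delta|\rceil$. As
$T\geq|\Delta|^m$, the input is accepted exactly when
$F^{T+1}(c_{\rm in})=c_{\rm acc}$.

Writing $c^R$ for the reverse of $c$, put
\[
L_1=\{c\,F(c)^R\mid c\in\Delta^m\}^{T+1},
\qquad
L_2=c_{\rm in}\,\{c^R c\mid c\in\Delta^m\}^{T}\,c_{\rm acc}^R\enspace.
\]
All words in these languages have length $2m(T+1)$. A word
$c_0F(c_0)^R\cdots c_TF(c_T)^R$ of $L_1$ lies in $L_2$ if and only if
$c_0=c_{\rm in}$, $c_{i+1}=F(c_i)$ for all $i<T$, and
$F(c_T)=c_{\rm acc}$. So the input is accepted exactly when
$L_1\cap L_2\neq\emptyset$.

Acceptors for $L_1$ and $L_2$ can be built in polynomial time. To check a
block $c\,F(c)^R$ or $c^Rc$, push its first $m$ letters and pop them while
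checking the next $m$, keeping the position and a window of three popped
letters in the finite control. To check exactly $2^t$ blocks, place a
symbol $N_t$ above a bottom marker and repeat the following until the
marker reappears: replace a topmost $N_i$ with $i>0$ by $N_{i-1}N_{i-1}$,
or pop a topmost $N_0$ and check one block. The finite control also
handles the extra block of $L_1$ and the two fixed ends of $L_2$. The
theorem now follows from Lemma~\ref{lem:inter} and (F3).
\qed
\end{proof}

\subsection{The upper bound}

Let $L_D$ and $L_C$ be given by PDMs. A pushdown automaton recognizes
$K_g$ by running the contributor and, to accept, taking a $w_c(g)$-rule
silently. By (F1) we obtain a grammar $G_g$ for $K_g$, with axiom $S_g$.
Let $n$ be the largest number of variables in any $G_g$.

Let $\bullet$ be a new letter, and let $L$ be the set of words over
$\Sigma\cup\{\bullet\}$ whose projection onto $\Sigma_d$ is in $L_D$. A
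pushdown automaton recognizes $L$ by running the leader and skipping all
other letters. By (F1) we obtain a grammar $G$ for $L$, with axiom $S$.

\lead{The monitor.}
The grammar $G$ expresses (J2). The other two conditions are checked by a
finite automaton $\M$, which remembers the register and uses one short
stack per value $g$ to look for a subword in $K_g$. Its states are the
pairs $(x,\alpha)$, where $x\in\G\cup\{\bot\}$ and
$\alpha=(\alpha_g)_{g\in\G}$, each $\alpha_g$ being a stack of at most $n$
variables of $G_g$. The initial state is $s_0=(\bot,(S_g)_{g\in\G})$, and
a state is final if $\alpha_\#$ is empty. There are two kinds of
transitions.
\begin{itemize}
\item On $\bullet$, one stack rewrites its top variable by a production
$X\to\varepsilon$, or by a production $X\to YZ$, leaving $Y$ on top.
\item An action $a\in\Sigma$ with value $g$ is forbidden if it is a read
and $x\neq g$, or if it is $w_c(g)$ and $\alpha_g$ is non-empty.
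Otherwise, on $a$ the monitor sets $x$ to $g$, and each stack whose top
variable $X$ has a production $X\to a$ may pop $X$ or stay as it is. The
other stacks do not change.
\end{itemize}
We mark the transitions that change $\alpha$.

\begin{lemma}[Monitor Lemma]\label{lem:monitor}
If $\M$ accepts a word of $L$, then the network is unsafe. If the network
is unsafe, then $\M$ accepts a word of $L$ along a path of cost less than
$|\G|\cdot2^n$.
\end{lemma}
\begin{proof}
Let $\M$ accept a word of $L$, and let $\sigma$ be that word without its
letters $\bullet$. Stack $g$ carries out a leftmost derivation of $G_g$.
Once it is empty, the actions on which it popped form a word of $K_g$,
and this word is a subword of the input read so far. Stack $g$ is empty
before each $w_c(g)$, and stack $\#$ is empty at the end. So
$\sigma\,w_c(\#)$ satisfies (J3). It satisfies (J1) because of the
component $x$, and (J2) by the definition of $L$. By
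Lemma~\ref{lem:just}, the network is unsafe.

Now let the network be unsafe, and take a justified word
$\sigma\,w_c(\#)$. For each $g$ such that $w_c(g)$ occurs in this word,
choose a smallest derivation tree of $G_g$ whose yield is a subword of the
part before the first $w_c(g)$, and fix positions that spell this yield.
No variable occurs twice on a branch: otherwise, replacing the upper
subtree by the lower one would give a smaller tree for a subword of the
yield. So the tree has at most $n$ levels of variables. Its leftmost
derivation therefore has fewer than $2^n$ steps. It also never has more
than $n$ pending variables, namely the current one and at most one right
sibling on each level below the root.

Let $\M$ read $\sigma$ while stack $g$ follows this derivation. It applies
the productions $X\to a$ at the fixed positions, and applies every other
production as soon as it is due, on an inserted letter $\bullet$. The
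stacks for which no tree was chosen never move. Stack $g$ is empty before
the first $w_c(g)$, and $\sigma$ is legal, so no action is forbidden and
the last state is final. The word read is in $L$. Every marked transition
performs a step of one of the at most $|\G|$ derivations, so the cost is
less than $|\G|\cdot2^n$.
\qed
\end{proof}

\begin{theorem}\label{thm:easy}
$\Safety{PDM}{PDM}$ is in $\mathrm{PSPACE}$.
\end{theorem}
\begin{proof}
Since $|\G|\cdot 2^n\leq2^{n+|\G|}$, Lemmas~\ref{lem:halving}
and~\ref{lem:monitor} show that the network is unsafe if and only if, for
some final state $t$ of $\M$, the claim $(s_0,S,t)$ can be cleared with
$n+|\G|+1$ places. Guess $t$, and then guess the steps one at a time,
storing only the current list. A claim has polynomial size, so the list
fits in polynomial space.

Each step can be checked in polynomial time without constructing $\M$.
This is clear for (b) and (c). For (a), a path of cost $0$ that starts in
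$(x,\alpha)$ stays among the $|\G|+1$ states with second component
$\alpha$, so we apply (F2) to the restriction of $\M$ to these states.
Hence unsafety is in NPSPACE, and (F3) completes the proof.
\qed
\end{proof}

\appendix

\section{The coNP Cases}

We derive the remaining complexity results of~\cite{EGM}. The reduction
from satisfiability and the use of strongly connected components in
Theorem~\ref{thm:fsmpdm} adapt arguments from that paper.

\begin{theorem}\label{thm:conp}
$\Safety{dFSM}{dFSM}$ is $\mathrm{coNP}$-hard, even for acyclic machines.
\end{theorem}
\begin{proof}
Given a CNF formula, take as values the literals $\ell$, copies
$\hat\ell$, the clauses, $\mathit{ok}$, and $\#$. For each variable in
turn, the leader reads $\hat\ell$ for one of its two literals $\ell$ and
writes $\ell$. It then reads all the clauses in order and writes
$\mathit{ok}$. The contributor writes all the values $\hat\ell$ as a
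preamble. It then either reads a literal and writes the clauses containing
it, or reads $\mathit{ok}$ and writes $\#$.

If $\#$ is written, then the leader has read every clause. Each clause
therefore contains a literal written by the leader, and the formula is
satisfiable. Conversely, fix a satisfying assignment. Let one contributor
per clause, and one more, finish their preambles. Fresh contributors
supply $\hat\ell$ for each true literal $\ell$, as in
Lemma~\ref{lem:inter}. The contributor of a clause reads a true literal of
that clause just after the leader writes it. When the leader waits for the
clause, this contributor runs until it has written it. The remaining
contributor reads $\mathit{ok}$ and writes $\#$.
\qed
\end{proof}

\begin{theorem}
$\Safety{PDM}{FSM}$ is in $\mathrm{coNP}$.
\end{theorem}
\begin{proof}
Build $G_g$ directly from the FSM, with the initial state as axiom. Take
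productions $q\to Y_a\,q'$ and $Y_a\to a$ for each transition
$q\xrightarrow{a}q'$, and $q\to\varepsilon$ for each state $q$ with an
outgoing $w_c(g)$-transition. A tree with no repeated variable on a branch
now has $O(n)$ nodes, so the path constructed in Lemma~\ref{lem:monitor}
has cost $O(|\G|\,n)$. Guess the polynomially many tuples $\alpha$ that it
visits, and apply (F2) to $G$ and the restriction of $\M$ to these tuples.
\qed
\end{proof}

\begin{theorem}\label{thm:fsmpdm}
$\Safety{FSM}{PDM}$ is in $\mathrm{coNP}$.
\end{theorem}
\begin{proof}
Consider the graph whose vertices $(q,x,W)$ record the state of the
leader, the register, and the set of values written so far by
contributors. Its edges are the moves of the leader and all contributor
actions, except that only $x$ can be read. A write of $g$ sets $x$ to $g$,
and $w_c(g)$ also puts $g$ into $W$. Walks start at $(q_0,\bot,\emptyset)$,
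where $q_0$ is the initial state of the leader. Their labels are exactly
the words satisfying (J1) and (J2).

Call a subgraph a \emph{chain} if its strongly connected components can be
listed as $B_0,\dots,B_h$ so that $B_0$ contains the start vertex and the
only edges between components are one \emph{bridge} from $B_{i-1}$ to
$B_i$ for each $i\geq1$. The vertices and edges of a walk form a chain.
This chain has polynomial size, since $W$ only grows along the walk. For
the same reason, every edge of a chain that enlarges $W$ is a bridge.

Guess a chain of polynomial size in which some bridge adds $\#$ to $W$.
For every bridge $e$ that adds a new value $g$, check that the chain
contains a walk $\pi_e$ to the source of $e$ whose label has a subword in
$K_g$. This is an instance of (F2), once every edge is given a parallel
$\varepsilon$-edge. A justified word ending with $w_c(\#)$ yields a chain
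that passes these checks.

Conversely, suppose that a chain passes, and let $N$ bound the lengths of
the walks $\pi_e$. Walk through the chain from $B_0$ to $B_h$, making $N$
closed tours through all edges of each component before leaving it. Each
$\pi_e$ is a subsequence of the part of this walk before $e$. So the label
of the walk is justified and contains $w_c(\#)$, and
Lemma~\ref{lem:just} applies to one of its prefixes.
\qed
\end{proof}

\lead{Bounded safety.}
Here the input also contains a number $k$ in unary, and each process may
perform at most $k$ reads and writes. We assume that deciding whether a
given word is in the language of a given machine is in NP. This holds for
PDMs, and for Turing machines whose running time is bounded by $k$ or by a
fixed polynomial in their size. For Turing machines some bound on internal
steps is needed, since otherwise the halting problem reduces to the case
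$k=1$.

\begin{theorem}
Under this assumption, bounded safety is in $\mathrm{coNP}$. It is
$\mathrm{coNP}$-hard already for deterministic FSMs.
\end{theorem}
\begin{proof}
Hardness follows from Theorem~\ref{thm:conp}, whose machines are acyclic.
For the upper bound, restrict $L_D$ and $L_C$ to words of length at most
$k$ and apply Lemma~\ref{lem:just}. Take a justified word that ends with
its first $w_c(\#)$. Keep the actions of the leader, and keep the first
occurrence of each $w_c(g)$ together with a preceding subword in $K_g$.
For every read kept, also keep the latest write before it. Delete all
other letters. The result is justified, ends with $w_c(\#)$, and has
length at most $2k(|\G|+1)$. Guess this word, the subwords required by
(J3), and certificates for the memberships in $L_D$ and $L_C$.
\qed
\end{proof}

\end{document}
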